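\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}
\title{String topology for spheres by explicit cycles.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Menichi determined the Chas-Sullivan Batalin-Vilkovisky algebra
$\HH_*(LS^n)$, $n\geq 1$. He found that $\HH_*(LS^2;\F)$ agrees with the
Hochschild cohomology of $H^*(S^2;\F)$ as a Gerstenhaber algebra, but not as a
Batalin-Vilkovisky algebra. We give a short proof of these results. The product
and the operator $\Delta$ are both read off from the mapping torus of a cyclic
permutation. The exceptional term for $S^2$ comes from the homology class of
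the diagonal in $S^2\times S^2$.
\end{abstract}
\maketitle

\section{Introduction}
Consider a closed oriented manifold $M$ of dimension $n$ and its space of free
loops $LM$. By a theorem of Chas and Sullivan~\cite{CS}, the loop product and
the rotation operator $\Delta$ make $\HH_*(LM):=H_{*+n}(LM)$ a
Batalin-Vilkovisky algebra. Menichi~\cite{Menichi} determined this algebra for
the spheres. In this paper, we prove his theorem again, for every $n\geq 1$ and
every commutative ring $\Bbbk$ (Theorems~\ref{circle}, \ref{odd}, \ref{even},
\ref{two} and~\ref{anyring}). We also recover his comparison with Hochschild
cohomology (Corollary~\ref{comparison}).

The proof in~\cite{Menichi} takes the ring structure from Cohen, Jones and
Yan~\cite{CJY}. It gets at $\Delta$ through Jones' theorem~\cite{Jones}, the
formality of spheres and Connes' boundary map. For $S^2$, this leaves one
constant in $\F$ undetermined. The constant is found by mapping $LS^2$ to
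$\Omega^2S^3$, where Gaudens and Menichi compute $\Delta$ with Dyer-Lashof
operations and Browder brackets.

Parts of the theorem have other proofs. The odd spheres are among the Stiefel
manifolds treated by Tamanoi~\cite{Tamanoi}. The sphere $S^2$ is among the
complex projective spaces treated by Hepworth~\cite{Hepworth} and by Chataur
and Le Borgne~\cite{CLB}. Hepworth's proof is the closest to ours. It also
starts from~\cite{CJY}, and it uses the actions of a unitary group and of its
loop group, a finite dimensional approximation of the loop space, and a Chern
class formula for circle actions on sphere bundles. On the algebraic side, the
behaviour of $S^2$ has been explained by Poirier and Tradler~\cite{PT} with
homotopy inner products, and by McGowan, Naef and O'Callaghan~\cite{MNO} with
$E_\infty$ operations.

Our proof uses none of these computations. It consists of two geometric lemmas.
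\begin{itemize}
\item Rotating a product of $k$ based loops by $1/k$ of a turn permutes the
factors cyclically. The resulting mapping torus gives the homology of $LS^n$,
its ring structure and the operator $\Delta$, for all $n\geq2$ at once, up to
the value of one class $e$ when $n=2$ (Lemma~\ref{torus}).
\item Turning a point $p\in S^2$ around an axis $q\in S^2$ defines a map
$S^2\times S^2\to LS^2$. The diagonal is homologous to the sum of the two
factors, and the image of this relation is the value of $e$
(Lemma~\ref{diagonal}).
\end{itemize}
From string topology, we need only the theorem of Chas and Sullivan and the
general formulas~(\ref{gysin}). The rest is classical: the Pontryagin ring of
$\Omega S^n$, the Wang sequence and the Hopf fibration.

The spaces in these two lemmas are not new. The mapping tori are the pieces of
the model of Carlsson and Cohen for the free loops on a
suspension~\cite{CC,Cohen}. The sphere of rotation loops in $\Omega SO(3)$ goes
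back to Bott~\cite{Bott}, and $S^2\times S^2$, with $(p,p)$ and $(-p,p)$
identified, is Hepworth's approximation of $LS^2$. Hingston and
Rademacher~\cite{HR} used the formulas~(\ref{gysin}) to find the loop product
of even spheres modulo $2$.

\section{The loop product and the operator $\Delta$.}
In this section, we state the general facts that we use. Homology has
coefficients in a commutative ring $\Bbbk$ unless otherwise stated.

The circle $S^1=\R/\Z$ acts on $LM$ by $(\theta\gamma)(t)=\gamma(t+\theta)$.
For any $S^1$-space $X$ and $z\in H_*(X)$, the class $\Delta z$ is the image of
$[S^1]\times z$ under the action. Equivariant maps commute with $\Delta$.
In particular, $\Delta$ vanishes on families of constant loops.

The theorem of Chas and Sullivan~\cite{CS} says that $\HH_*(LM)$ is a graded
commutative algebra, whose unit $1$ is the fundamental class of the constant
loops, that $\Delta^2=0$, and that
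\begin{multline}\label{BV}
\Delta(abc)=\Delta(ab)c+(-1)^{|a|}a\Delta(bc)+(-1)^{(|a|-1)|b|}b\Delta(ac)\\
-(\Delta a)bc-(-1)^{|a|}a(\Delta b)c-(-1)^{|a|+|b|}ab(\Delta c).
\end{multline}
The underlying Gerstenhaber algebra has the bracket
$$\{a,b\}=(-1)^{|a|}\bigl(\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\Delta b\bigr),$$
which is a derivation in each variable.

\begin{lem}\label{powers}
Suppose that $\Delta y=\Delta(y^2)=0$, and that $|y|$ is even or $2=0$ in
$\Bbbk$. Then for all $z$ and all $k\geq 0$, we have $\Delta(y^k)=0$ and
$$\Delta(zy^k)=k\,\Delta(zy)\,y^{k-1}-(k-1)\,\Delta(z)\,y^k.$$
\end{lem}
\begin{proof}
The displayed formula holds for $k=0,1$. Applied to $zy^{k-1}$, $y$, $y$,
identity~(\ref{BV}) reads
$\Delta(zy^{k+1})=2\Delta(zy^k)y-\Delta(zy^{k-1})y^2$, and the formula follows
by induction. For $z=1$, it gives $\Delta(y^k)=0$.
\end{proof}

From now on, $M=S^n$. Consider the evaluation fibration
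$\Omega M\xrightarrow{j}LM\xrightarrow{ev}M$ and a small closed disc
$D\subset M$. The \emph{intersection morphism}
$j_!:\HH_*(LM)\to H_*(\Omega M)$ is the composite
\begin{multline*}
H_{*+n}(LM)\to H_{*+n}\bigl(LM,ev^{-1}(M\setminus\mathring D)\bigr)\\
\cong H_{*+n}\bigl((D,\partial D)\times\Omega M\bigr)\cong H_*(\Omega M),
\end{multline*}
where the last map sends $[D]\times y$ to $y$. It does not depend on $D$. As
for any closed oriented manifold, the loop product and the Pontryagin product
are related by
\begin{equation}\label{gysin}
j_!(1)=1,\qquad j_!(zz')=j_!(z)\,j_!(z'),\qquad
j_*(y)\,z=j_*\bigl(y\,j_!(z)\bigr).
\end{equation}
See~\cite[Proposition 3.4]{CS} and~\cite[Section 9.3]{GH}. Some orientation
conventions introduce signs $(-1)^{n|y|}$, with $y\in H_*(\Omega M)$. These are
trivial for a sphere, since $|y|$ is a multiple of $n-1$.

Taking $D$ away from the base point, we see that $j_!j_*=0$. So
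by~(\ref{gysin}), any two classes in the image of $j_*$ have product zero.

\section{The circle.}
In this section, we treat the case $n=1$. In the statements of the theorems, a
subscript on a generator is its degree in $\HH_*$.

\begin{theor}\label{circle}
We have $\HH_*(LS^1;\Bbbk)=\Lambda a_{-1}\otimes\Bbbk[u_0^{\pm1}]$, with
$\Delta(au^k)=ku^k$ and $\Delta(u^k)=0$ for all $k\in\Z$.
\end{theor}
\begin{proof}
Write $H_*(\Omega S^1)=\Bbbk[x^{\pm1}]$, where $x$ is the loop of degree one.
The component of degree $k$ in $LS^1$ deformation retracts onto the circle
$C_k$ of loops $t\mapsto s+kt$, $s\in S^1$. We have $j_![C_k]=x^k$, so $j_!$ is
an isomorphism of algebras from $\HH_0$ to $\Bbbk[x^{\pm 1}]$. Put $u=[C_1]$
and $a=j_*(1)$. Then $u^k=[C_k]$, and $au^k=j_*(x^k)$ is the class of a point
of $C_k$. Rotation acts on $C_k$ by $s\mapsto s+k\theta$, whence
$\Delta(au^k)=ku^k$. For degree reasons, $a^2=0$ and $\Delta(u^k)=0$.
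\end{proof}

\section{Computations using mapping tori.}
In this section, $n\geq 2$. We write $L=LS^n$ and $\Omega=\Omega S^n$.

View $S^n$ as the reduced suspension of $S^{n-1}$, and define
$\lambda:S^{n-1}\to\Omega$ by $\lambda(y)(t)=[t,y]$. The quotient map
$[0,1]\times S^{n-1}\to S^n$ is a homeomorphism over the complement of the base
point. We orient $S^{n-1}$ so that it preserves orientations there. By the
Bott-Samelson theorem~\cite{BS}, the Pontryagin ring is
$$H_*(\Omega)=\Bbbk[x],\qquad x=\lambda_*[S^{n-1}].$$
We put
$$e:=\Delta j_*(x)\in\HH_0(L).$$

\begin{theor}\label{odd}
Suppose that $n$ is odd or that $2=0$ in $\Bbbk$. Then
$$\HH_*(LS^n;\Bbbk)=\Lambda a_{-n}\otimes\Bbbk[u_{n-1}],$$
with $au^k=j_*(x^k)$, $\Delta(u^k)=0$ and $\Delta(au^k)=k\,e\,u^{k-1}$ for all
$k\geq0$. If $n\geq 3$, then $e=1$.
\end{theor}

\begin{theor}\label{even}
Suppose that $n$ is even. Then
$$\HH_*(LS^n;\Z)=\frac{\Lambda b_{-1}\otimes\Z[a_{-n},v_{2n-2}]}{(a^2,ab,2av)},$$
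with $av^k=j_*(x^{2k})$, $bv^k=j_*(x^{2k+1})$, $\Delta(v^k)=\Delta(av^k)=0$ and
$\Delta(bv^k)=(2k+1)\,e\,v^k$ for all $k\geq 0$. If $n\geq 4$, then $e=1$.
\end{theor}

Choose the disc $D$ away from the base point. Then $S^n\setminus\mathring D$
contracts to the base point, so the isomorphisms in the definition of $j_!$
give $\Phi:H_{i+n}(L,\Omega)\cong H_i(\Omega)$. The exact sequence of the pair
$(L,\Omega)$ becomes the Wang sequence
\begin{equation}\label{wang}
\cdots\to H_{i+n}(\Omega)\xrightarrow{j_*}\HH_i(L)\xrightarrow{j_!}
H_i(\Omega)\xrightarrow{\partial}H_{i+n-1}(\Omega)\to\cdots.
\end{equation}

\begin{lem}\label{torus}
Let $k\geq0$ and $\varepsilon_k=(-1)^{k(n-1)}$.

\noindent a) We have $\partial(x^k)=(\varepsilon_k-1)x^{k+1}$.

\noindent b) If $\varepsilon_k=1$ in $\Bbbk$, there is a class
$w_k\in\HH_{k(n-1)}(L)$ such that
$$j_!(w_k)=x^k,\qquad\Delta w_k=0,\qquad\Delta j_*(x^{k+1})=(k+1)w_k.$$

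\noindent c) If $k(n-1)$ is odd, then $\Delta j_*(x^{k+1})=0$.
\end{lem}
\begin{proof}
Let $P=(S^{n-1})^{k+1}$. The cyclic permutation
$\tau(y_0,\dots,y_k)=(y_1,\dots,y_k,y_0)$ of $P$ has degree $\varepsilon_k$.
Its mapping torus
$$T=(\R\times P)\big/\bigl((t+1,y)\sim(t,\tau y)\bigr)$$
is a closed connected manifold, which contains $P=\{0\}\times P$. The circle
acts on $T$ by $\theta(t,y)=(t+(k+1)\theta,y)$.

Form the product loop $\lambda(y_0)\cdots\lambda(y_k)$, giving equal time to
each factor, and let $f(t,y)$ be this loop rotated by $t/(k+1)$. Since
$f(t+1,y)=f(t,\tau y)$, we get an equivariant map $f:T\to L$. It sends $P$ into
$\Omega$, and $[P]$ to $x^{k+1}$.

Let $c\in H_*(T,P)$ be the class of $[0,1]\times P$. We claim that
$\Phi(f_*c)=x^k$. For $0\leq t\leq1$, we have $ev(f(t,y))=[t,y_0]$. So over
$D$, the map $ev\circ f$ is the projection $D\times(S^{n-1})^k\to D$, and $c$
restricts to the product orientation. Hence $\Phi(f_*c)$ is the class of $f$ on
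one fibre $\{(t,y_0)\}\times(S^{n-1})^k$, transported to $\Omega$. Letting $t$
decrease to $0$ performs this transport. The result is the family
$\lambda(y_0)\lambda(y_1)\cdots\lambda(y_k)$ with $y_0$ fixed. As $\Omega$ is
connected, its class is $x^k$.

a) The boundary of $c$ is $\tau_*[P]-[P]=(\varepsilon_k-1)[P]$. Apply $f_*$.

b) Here $c$ lifts to a fundamental class $[T]$ over $\Bbbk$. Put $w_k=f_*[T]$.
By the claim, $j_!(w_k)=x^k$. We have $\Delta[T]=0$ for dimension reasons. The
action $S^1\times P\to T$ is an orientation preserving covering with $k+1$
sheets, so $\Delta[P]=(k+1)[T]$. Apply $f_*$.

c) Here $T$ is not orientable, so its top integral homology is zero. Thus
$\Delta[P]=0$ over $\Z$, and therefore over $\Bbbk$. Apply $f_*$.
\end{proof}

For $k=0$, the lemma gives $e=w_0$ and $j_!(e)=1$. By~(\ref{wang}),
$e-1\in j_*H_n(\Omega)$. Therefore $(e-1)^2=0$, and $e$ is invertible. If
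$n\geq3$, then $H_n(\Omega)=0$, and so $e=1$.

\begin{proof}[Proof of Theorem~\ref{odd}]
Every $\varepsilon_k$ is $1$ in $\Bbbk$, so $\partial=0$. Put $a=j_*(1)$ and
$u=w_1$. By~(\ref{gysin}), $j_!(u^k)=x^k$, $au^k=j_*(x^k)$ and $a^2=0$.
By~(\ref{wang}), the classes $u^k$ and $au^k$ form a basis. This gives the
algebra.

We have $\Delta a=0$, $\Delta u=0$ and $\Delta(au)=e$. The class $u^2-w_2$ lies
in $j_*H_{3n-2}(\Omega)$. This group is zero if $n\geq3$. If $n=2$, it is
spanned by $j_*(x^4)$, which $\Delta$ kills by part c). Hence $\Delta(u^2)=0$.
Now apply Lemma~\ref{powers} with $y=u$ and $z=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
By part a) and~(\ref{wang}), the image of $j_!$ is $\Z[x^2]$, and the kernel of
$j_*$ is spanned by the $2x^{2k}$, $k\geq1$. Put
$$a=j_*(1),\qquad b=j_*(x),\qquad v=e^{-1}w_2.$$
By~(\ref{gysin}), $j_!(v^k)=x^{2k}$, $av^k=j_*(x^{2k})$, $bv^k=j_*(x^{2k+1})$
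and $a^2=ab=b^2=0$. With~(\ref{wang}), this gives the algebra.

The part of even degree is spanned by the $w_{2k}$, by $a$, and by the
$j_*(x^{2k})$ with $k\geq 1$. So $\Delta$ vanishes on it, by parts b) and c).
Moreover $\Delta b=e$ and $\Delta(bv)=3w_2=3ev$. By Lemma~\ref{powers},
\[\Delta(bv^k)=3k\,ev^k-(k-1)\,ev^k=(2k+1)\,ev^k.\qedhere\]
\end{proof}

\section{The two-sphere.}
In this section, we identify the class $e$ in the remaining case $n=2$.

\begin{theor}\label{two}
For $n=2$ and all $k\geq0$, the formulas of Theorems~\ref{odd} and~\ref{even}
read
\begin{align*}
\Delta(au^k)&=k\,(u^{k-1}+au^{k+1})&&\text{in }\HH_*(LS^2;\F),\\
\Delta(bv^k)&=(2k+1)\,v^k+av^{k+1}&&\text{in }\HH_*(LS^2;\Z).
\end{align*}
\end{theor}
The class $j_*(x^2)$ is $au^2$ over $\F$. Over $\Z$, it is the class $av$, of
order two. So the theorem follows from the next lemma.

\begin{lem}\label{diagonal}
In $\HH_0(LS^2;\Z)$, we have $e=1+j_*(x^2)$.
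\end{lem}
\begin{proof}
Identify $S^2$ with the unit imaginary quaternions, and call its base point
$p_0$. For $q\in S^2$, let $\gamma_q(t)=\cos\pi t+q\sin\pi t\in S^3$. Define
$$F:S^2\times S^2\to LS^2,\qquad F(q,p)(t)=\gamma_q(t)\,p\,\gamma_q(t)^{-1}.$$
The loop $F(q,p)$ turns $p$ once around the axis $q$. We apply $F_*$ to the
three terms of the relation
$$[\text{diagonal}]=[p_0\times S^2]+[S^2\times p_0].$$

$\bullet$ \emph{The diagonal goes to $1$.} Indeed, $F(p,p)$ is the constant
loop at $p$.

$\bullet$ \emph{The class $[p_0\times S^2]$ goes to $me$ for some $m\in\Z$.}
Let $Z\simeq S^2\vee S^1$ be the union of $S^2$ and its diameter through $p_0$.
The circle acts on $Z$ by rotation around this diameter. The map
$F(p_0,-):S^2\to LS^2$ is equivariant. We extend it equivariantly to $Z$ by
sending the diameter to a path of constant loops from $p_0$ to $-p_0$. The
diameter and a meridian form a circle $C\subset Z$. A full turn fixes the
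diameter and sweeps the meridian once over the sphere, so $\Delta[C]=\pm[S^2]$
in $H_2(Z)=\Z[S^2]$. Therefore $F_*[p_0\times S^2]$ lies in $\Delta H_1(LS^2)$.
This group is $\Z e$, because $j_*(x)$ generates $H_1(LS^2)$ by~(\ref{wang}).

$\bullet$ \emph{The class $[S^2\times p_0]$ goes to $\pm j_*(x^2)$.}
We have $F(q,p_0)=h\circ\gamma_q$, where $h:S^3\to S^2$, $h(g)=gp_0g^{-1}$, is
the Hopf fibration. The paths $\gamma_q$ are the meridians of $S^3$ from $1$ to
$-1$. Close them all up with the reverse of $\gamma_{p_0}$, a path on which $h$
is constant. We obtain a map $S^2\to\Omega S^3$ whose adjoint has degree
$\pm1$, so it represents a generator of $H_2(\Omega S^3)$. It remains to see
that $\Omega h$ is an isomorphism on $H_2$. By the homotopy sequence of $h$,
the map
$$\Omega S^3\times S^1\to\Omega S^2,\qquad
(\omega,y)\mapsto(h\circ\omega)\,\lambda(y),$$
is a weak equivalence. Since $H_1(\Omega S^3)=0$, the K\"unneth formula
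concludes.

Thus $1=me\pm j_*(x^2)$. Applying $j_!$ gives $m=1$. The sign is irrelevant,
since $2j_*(x^2)=0$.
\end{proof}

\section{Comparison with Hochschild cohomology.}
In this section, $\Bbbk=\F$ and $A=H^*(S^2)=\F[\xi]/(\xi^2)$. The Poincar\'e
pairing $\langle\alpha,\beta\rangle$ is the coefficient of $\xi$ in
$\alpha\beta$. On a normalized Hochschild cochain $\varphi$ with $k$ arguments,
the dual of Connes' boundary map is given by
\begin{equation}\label{connes}
\langle\Delta\varphi(\alpha_1,\dots,\alpha_{k-1}),\alpha_k\rangle=\sum_{i=1}^k
\langle\varphi(\alpha_i,\dots,\alpha_k,\alpha_1,\dots,\alpha_{i-1}),1\rangle.
\end{equation}
By Tradler's theorem~\cite{Tradler}, this operator and the cup product make
$HH^*(A;A)$ a Batalin-Vilkovisky algebra, whose bracket is that of
Gerstenhaber. The next computation is standard (see~\cite{Westerland,Menichi});
we include its proof.

\begin{proposition}\label{hochschild}
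We have $HH^*(A;A)=\Lambda g_{-2}\otimes\F[f_1]$, with $\Delta(f^k)=0$ and
$\Delta(gf^k)=kf^{k-1}$ for all $k\geq0$.
\end{proposition}
\begin{proof}
A normalized cochain $\varphi$ is determined by its value
$\alpha=\varphi(\xi,\dots,\xi)$. Its coboundary has value
$\xi\alpha+\alpha\xi=0$, and the cup product multiplies values. Let $g$ have no
argument and value $\xi$, and let $f$ have one argument and value $1$. Then
$f^k$ and $gf^k$ form a basis of the cochains with $k$ arguments. Take
$\alpha_1=\dots=\alpha_{k-1}=\xi$ in~(\ref{connes}). The right side is $0$ for
$\alpha_k=1$ and $k\langle\alpha,1\rangle$ for $\alpha_k=\xi$. This
gives~$\Delta$.
\end{proof}

\begin{cor}\label{comparison}
There is an isomorphism of Gerstenhaber algebras between $HH^*(A;A)$ and
$\HH_*(LS^2;\F)$, but no isomorphism of Batalin-Vilkovisky algebras.
\end{cor}
\begin{proof}
In $HH^*(A;A)$, the unit $1=\Delta(gf)$ is in the image of $\Delta$. In
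$\HH_*(LS^2;\F)$ it is not: the only nonzero class of degree $-1$ is $au$, and
$\Delta(au)=1+au^2$. So the Batalin-Vilkovisky algebras are not isomorphic.

Put $u'=u+au^3$. Since $u=u'+au'^3$, the assignment $g\mapsto a$, $f\mapsto u'$
defines an isomorphism of algebras. It suffices to compare the brackets of
generators. On one side, $\{g,g\}=\{f,f\}=0$ and $\{g,f\}=1$. On the other
side, $\{a,a\}=0$, $\{u',u'\}=\Delta(u^2)=0$ and
\[\{a,u'\}=\Delta(au)+a\,\Delta(au^3)=(1+au^2)+au^2=1.\qedhere\]
\end{proof}

\section{Even spheres over an arbitrary ring.}
In this section, we deduce the one case not yet covered from the cases of $\Z$
and $\F$. Let $n\geq2$ be even and let $\Bbbk$ be any commutative ring. Let
$E=\Bbbk[a_{-n},u_{n-1}]/(a^2)$ be the differential graded algebra with
$d(u^k)=(\varepsilon_k-1)au^{k+1}$ and $d(au^k)=0$.

\begin{theor}\label{anyring}
The algebra $\HH_*(LS^n;\Bbbk)$ is isomorphic to $H_*(E)$. The operator
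$\Delta$ vanishes on $au^{2k}$ and on all cycles $cu^k$, $c\in\Bbbk$, and
$$\Delta(au^{2k+1})=\begin{cases}
(2k+1)u^{2k}+au^{2k+2}&\text{if }n=2,\\
(2k+1)u^{2k}&\text{if }n\geq4.\end{cases}$$
\end{theor}
\begin{proof}
Write $\bar y$ for the reduction modulo $2$ of an integral class $y$, and
$\mu\in\HH_{n-1}(L;\F)$ for the class called $u$ in Theorem~\ref{odd}.
Theorems~\ref{odd} and~\ref{even} both compute $\Delta j_*(x^3)$ modulo $2$.
Comparing them gives $e\bar v=e\mu^2$, so $\bar v=\mu^2$.

For $c\in\Bbbk$ with $2c=0$ and $z\in\HH_*(L;\F)$, let $cz$ be the image of $z$
under the additive map $\F\to\Bbbk$, $1\mapsto c$. Define
$\Psi:H_*(E)\to\HH_*(L;\Bbbk)$ by
$$c\,au^k\mapsto c\,j_*(x^k),\qquad c\,u^{2k}\mapsto c\,v^k,\qquad
c\,u^{2k+1}\mapsto c\,\mu^{2k+1},$$
where $2c=0$ in the last case. We have $j_!\Psi(cu^k)=cx^k$. So $\Psi$ is well
defined and bijective, by~(\ref{wang}) and Lemma~\ref{torus} a).

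The loop product is built from the cross product, the cap product with an
integral Thom class, and maps of spaces~\cite{CJ}. Hence it is natural for
pairings of coefficient groups. The operator $\Delta$ is natural in the
coefficient group. Therefore
$$c\bar y=cy,\quad(cz)y=c(z\bar y),\quad(cz)(c'z')=cc'(zz'),\quad
\Delta(cz)=c\,\Delta z.$$
With $\bar v=\mu^2$ and~(\ref{gysin}), these rules show that $\Psi$ is
multiplicative. The formulas for $\Delta$ are then those of
Theorems~\ref{odd}, \ref{even} and~\ref{two}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bott} R. Bott, \emph{The space of loops on a Lie group}, Michigan
Math. J. \textbf{5} (1958), 35--61.

\bibitem{BS} R. Bott and H. Samelson, \emph{On the Pontryagin product in spaces
of paths}, Comment. Math. Helv. \textbf{27} (1953), 320--337.

\bibitem{CC} G. Carlsson and R. L. Cohen, \emph{The cyclic groups and the free
loop space}, Comment. Math. Helv. \textbf{62} (1987), 423--449.

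\bibitem{CS} M. Chas and D. Sullivan, \emph{String topology},
arXiv:math/9911159.

\bibitem{CLB} D. Chataur and J.-F. Le Borgne, \emph{On the loop homology of
complex projective spaces}, Bull. Soc. Math. France \textbf{139} (2011),
503--518.

\bibitem{Cohen} R. L. Cohen, \emph{A model for the free loop space of a
suspension}, Lecture Notes in Math. \textbf{1286}, Springer, 1987, 193--207.

\bibitem{CJ} R. L. Cohen and J. D. S. Jones, \emph{A homotopy theoretic
realization of string topology}, Math. Ann. \textbf{324} (2002), 773--798.

\bibitem{CJY} R. L. Cohen, J. D. S. Jones and J. Yan, \emph{The loop homology
algebra of spheres and projective spaces}, Progr. Math. \textbf{215},
Birkh\"auser, 2004, 77--92.

\bibitem{GH} M. Goresky and N. Hingston, \emph{Loop products and closed
geodesics}, Duke Math. J. \textbf{150} (2009), 117--209.

\bibitem{Hepworth} R. Hepworth, \emph{String topology for complex projective
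spaces}, arXiv:0908.1013.

\bibitem{HR} N. Hingston and H.-B. Rademacher, \emph{Resonance for loop
homology of spheres}, J. Differential Geom. \textbf{93} (2013), 133--174.

\bibitem{Jones} J. D. S. Jones, \emph{Cyclic homology and equivariant
homology}, Invent. Math. \textbf{87} (1987), 403--423.

\bibitem{MNO} R. McGowan, F. Naef and B. O'Callaghan, \emph{Non-formality of
$S^2$ via the free loop space}, Higher Structures \textbf{9} (2025), no.~2,
198--210.

\bibitem{Menichi} L. Menichi, \emph{String topology for spheres}, with an
appendix by G. Gaudens and L. Menichi, Comment. Math. Helv. \textbf{84} (2009),
135--157; arXiv:math/0609304.

\bibitem{PT} K. Poirier and T. Tradler, \emph{A note on the string topology
BV-algebra for $S^2$ with $\Z_2$ coefficients}, Bull. Belg. Math. Soc. Simon
Stevin \textbf{30} (2023), 482--509.

\bibitem{Tamanoi} H. Tamanoi, \emph{Batalin-Vilkovisky Lie algebra structure on
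the loop homology of complex Stiefel manifolds}, Int. Math. Res. Not. (2006);
arXiv:math/0703404.

\bibitem{Tradler} T. Tradler, \emph{The Batalin-Vilkovisky algebra on
Hochschild cohomology induced by infinity inner products}, Ann. Inst. Fourier
\textbf{58} (2008), 2351--2379.

\bibitem{Westerland} C. Westerland, \emph{Dyer-Lashof operations in the string
topology of spheres and projective spaces}, Math. Z. \textbf{250} (2005),
711--727.
\end{thebibliography}
\end{document}
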